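\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, tikz, hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Canonical purification and a lower bound on the Markov gap of 2d chiral phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siva, Zou, Soejima, Mong and Zaletel conjectured that unitaries acting near the two trijunctions of a 2d gapped ground state cannot bring its Markov gap below $\frac{c_+}{3}\log 2$, where $c_+$ is the minimal total central charge of the edge. We prove the lower bound $\frac{|c_-|}{3}\log 2$ for arbitrary interacting states which obey the area law up to rapidly decaying corrections, with the chiral central charge $c_-$ defined by the modular commutator. This is the conjectured bound for every phase with a fully chiral edge. No conformal field theory is used. We obtain a similar bound for the entanglement of purification. Both follow from a refinement of strong subadditivity which holds whenever two modular flows commute up to a phase.
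\end{abstract}

\section{Introduction}

Some gapped two-dimensional systems, such as quantum Hall liquids, have edge modes which no perturbation of the boundary can remove. This is a property of the phase, so it should be visible in the ground state far from any boundary. The topological entanglement entropy \cite{KP,LW} does not see it, and one is led to look at entanglement between three regions.

Let $\rho_{AB}$ be a state of two finite-dimensional systems. Its {\it canonical purification} is the operator $\rho_{AB}^{1/2}$, regarded as a pure state of $ABA'B'$, where $A'$, $B'$ are mirror copies of $A$, $B$. The entropy of $AA'$ in this state is the reflected entropy $S_R(A:B)$ \cite{DF}, and
$$
h(A:B) = S_R(A:B) - I(A:B) \geq 0
$$
is the {\it Markov gap} \cite{HPS}. It vanishes exactly when the state of $A$, $B$ and their purifying system is assembled from bipartite and GHZ entanglement \cite{Zou}.

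\subsection{The Markov gap and ungappable edges}

Let $A$ and $B$ be large adjacent squares in the bulk. They meet the rest of the plane at two trijunctions. One can increase $h(A:B)$ at will by placing a tripartite state at a trijunction. Siva, Zou, Soejima, Mong and Zaletel \cite{Siva} therefore minimized $h$ over unitaries supported in two discs around these points. They conjectured that the minimum tends to
$$
h_{\mathrm{IR}} = \frac{c_+}{3}\log 2,
$$
where $c_+=c_L+c_R$ is the smallest total central charge which an edge of the phase can have. One always has $c_+\geq|c_-|$, where $c_-=c_R-c_L$. Equality holds when all edge modes can be made to move in one direction, as for Chern insulators, Laughlin and Moore--Read states, or the $E_8$ state.

The upper bound on $h_{\mathrm{IR}}$ has a simple physical explanation \cite{Siva}. The unitaries can punch holes at the trijunctions, and the conformal field theory on the two new edges gives the stated value. The same value is found from vertex states \cite{Liu1,Liu2}, and numerically for Chern insulators with Gaussian unitaries \cite{Siva}. The lower bound is of a different nature, since it says that no other choice of unitaries does better. After an arbitrary unitary has acted, the trijunction is described neither by a field theory nor by free fermions.

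In this paper, we prove
\begin{equation}\label{eq:intro}
h_{\mathrm{IR}} \geq \frac{|c_-|}{3}\log 2 .
\end{equation}
We take $c_-$ to be defined by the modular commutator $J=\pi c_-/3$ of Kim, Shi, Kato and Albert \cite{KSKA}. We assume that the state obeys the area law on which that definition rests, up to errors decaying faster than any power of the size. The state can be interacting and can support anyons. The unitaries can use ancillas and can act on discs whose radius is a fixed fraction of the size of $A$ and $B$.

\subsection{Modular flows and strong subadditivity}

The Markov gap is a conditional mutual information in the canonical purification, so \eqref{eq:intro} is an improvement of strong subadditivity. At a single trijunction, it reduces to a lower bound on the sum of
$$
I = I(a:c|b), \qquad \Delta = S(b|aa') + S(b|c),
$$
where $a,a',b$ are the regions in Fig.~\ref{fig}, and $c$ contains a part of the purifying system. The same pair of quantities was used in \cite{ruler} to extract a total central charge from an edge, and in \cite{corner} to study corner entanglement.

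Each of the inequalities $I\geq0$ and $\Delta\geq 0$ can be proved by writing down a function which is holomorphic and bounded by one in a strip, and which equals one at the origin. On the imaginary axis, these functions are built from modular flows. We extend both to functions of two modular times $s,t$, in such a way that they differ only by the order of the flows of $aa'$ and $ab$. We show that these flows commute up to the phase $e^{iJst}$, whatever has been done at the trijunction. After continuation to the other side of the strip, the phase becomes a real exponential. One of the two bounds is then better for positive times, and the other for negative times. The gain, averaged with the Poisson kernel of the strip, is
$$
I+\Delta \;\gtrsim\; \int_{\RR} |Jt|\,\frac{\pi\,dt}{2\cosh^2 \pi t} = \frac{|J|}{\pi}\log 2 .
$$

The flows in question are the instantaneous modular flows of Li, Lin, McGreevy and Shi \cite{LLMS}. They showed that such flows split along exact Markov chains, and that under an exact area law they change entropies at the constant rate $J$. It follows that a state with finite-dimensional sites and $J\neq0$ cannot obey the area law exactly, and we have to keep track of errors throughout. Approximate versions of this entropy drift are studied in \cite{Yang}. A phase factor bilinear in two modular times also appears, in an operator algebraic setting, in \cite{modflow}. The use of complex interpolation to improve strong subadditivity goes back to \cite{Wilde,JRSWW}.

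{\bf Disclaimer.} We prove the lower bound only. We do not construct unitaries which attain it, and for phases with $c_+>|c_-|$ it is weaker than the conjectured one. The area law of Definition \ref{def:area} is a hypothesis. It is expected for generic gapped states and has numerical support \cite{Virasoro}, but we do not verify it for any particular chiral Hamiltonian. It fails for some fine-tuned gapped states, for which the modular commutator need not give $c_-$ either \cite{GL}.

\subsection{Organization of the paper}

In Section \ref{sec:setup}, we fix the notation and describe the class of states and the allowed modifications at the trijunctions.

In Section \ref{sec:flows}, we prove that two modular flows which meet at a trijunction commute up to a phase.

In Section \ref{sec:bound}, we derive an entropy inequality from this commutation relation and prove the main result, Theorem \ref{thm:main}.

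In Appendix \ref{app}, we prove the estimate on holomorphic functions which produces the constant.

\section{Area law states of 2d quantum spin systems}\label{sec:setup}

\subsection{Notation}

For a unit vector $\psi$ and a subsystem $L$, we denote the marginal by $\rho_L$, its entropy by $S(L)$, and the modular Hamiltonian by $K_L=-\log\rho_L$. We set $K_L=0$ on the kernel of $\rho_L$, so that $\rho_L^{it}=e^{-itK_L}$ is unitary. We write $LM$ for a union, $L^c$ for the complement, $S(L|M)=S(LM)-S(M)$, and
$$
I(L:N|M) = S(LM)+S(MN)-S(M)-S(LMN).
$$
By strong subadditivity, this quantity is non-negative. It does not decrease when $L$ or $N$ is enlarged, possibly at the expense of $M$. Logarithms are natural, $H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, and inner products are anti-linear in the first argument.

All objects depend on a scale $r$, which tends to infinity along a sequence. All Hilbert spaces have dimension at most $e^{\Lambda}$, where $\Lambda=r^m$ for a fixed $m\geq1$. Constants, including those in $O(\cdot)$, do not depend on $r$ or on the modular times $s,t\in\RR$. We often use the elementary bounds $\|K_L^n\psi\|=O(\Lambda^n)$, $n=1,2$.

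We call a quantity {\it negligible} if its norm is at most $\delta_r e^{C(|s|+|t|)}$ for a constant $C$ and a sequence $\delta_r$ which is $O(r^{-k})$ for every $k$. We write $u\approx v$ if $u-v$ is negligible. Positive powers of negligible quantities are negligible, and so are their products with powers of $\Lambda$ and $e^{|s|+|t|}$. By the Fannes inequality, $\psi\approx\varphi$ implies $S(L)_\psi\approx S(L)_\varphi$ for all $L$.

\subsection{The area law and the chiral central charge}

Let $\omega$ be a state of a spin system on $\ZZ^2$ with uniformly bounded on-site dimensions. By a {\it region} we mean a union $L$ of closed unit squares of the integer grid, such that $L$ or its complement is bounded and $\partial L$ is a disjoint union of simple closed curves. The number of these curves is denoted by $n(L)$. Set operations on regions are performed on the corresponding sets of squares.

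At scale $r$, a site $j$ is assigned to the unit square containing $j/r$, with a fixed convention on the boundaries. Thus every region defines a subsystem. The entropy of an unbounded region is by definition that of its complement.

\begin{definition}\label{def:area}
A triple $(L,M,N)$ of non-overlapping regions is {\it admissible} if $L$ and $N$ have no common points, $LM$, $MN$, $LMN$ are regions, and
\begin{equation}\label{eq:count}
n(LM)+n(MN)=n(M)+n(LMN).
\end{equation}
The region $M$ may be empty. We say that $\omega$ {\it obeys the area law} if $I(L:N|M)\approx0$ for every admissible triple.
\end{definition}

\begin{remark}
This holds if, up to a negligible error, $S(L)$ is a sum of local contributions from $\partial L$, including its corners, minus $\gamma\, n(L)$ for a constant $\gamma$ \cite{KP,LW}. The local contributions cancel because $L$ and $N$ do not touch, and the topological ones cancel by \eqref{eq:count}. Definition \ref{def:area} is an approximate form of the axioms of entanglement bootstrap \cite{SKK}.
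\end{remark}

\begin{definition}\label{def:c}
We say that $\omega$ has {\it chiral central charge} $c_-$ if for every disc divided into three sectors $L,M,N$, ordered counterclockwise, we have
$$
\lim_{r\to\infty} i\,\omega\big([K_{LM},K_{MN}]\big) = \frac{\pi}{3}c_- .
$$
\end{definition}

This is the formula of \cite{KSKA}. Reversing the order of the sectors changes the sign, and only $|c_-|$ matters below.

\subsection{Trijunctions}

We consider the squares
$$
A=[-60,0]\times[0,60],\qquad B=[0,60]\times[0,60],
$$
and the neighborhoods $Z=[-1,1]^2$, $\bar Z=[-1,1]\times[59,61]$ of their trijunctions.

\begin{definition}
A {\it modification} of $\omega$ is obtained by adding, for each $r$, ancillas in a pure product state to the sites of $Z$ and $\bar Z$, and applying an arbitrary unitary on $Z$ and an arbitrary unitary on $\bar Z$. The logarithm of the total dimension of the ancillas must be bounded by a polynomial in $r$.
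\end{definition}

We fix a modification of a state which obeys the area law. We restrict it to $[-100,100]^2$ and let $\psi$ be a minimal purification. The purifying system plays the role of the exterior of this square.

\begin{lemma}\label{lma:cap}
Let $L,M,N$ be non-overlapping regions. For each of $Z$, $\bar Z$ which is not contained in one of $L$, $M$, $N$, $(LMN)^c$, remove it from $M$ and add it to $L$ or to $N$. If this can be done so that the new triple is admissible, then $I(L:N|M)_\psi\approx0$.
\end{lemma}
\begin{proof}
The operation does not decrease the conditional mutual information. For the new triple, this quantity is the same as in $\omega$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.8]
\fill[orange!25] (-5,0) rectangle (0,1);
\fill[orange!8] (-5,1) rectangle (0,3.2);
\fill[gray!15] (0,0) rectangle (5,2.6);
\draw[thick] (-5,0) rectangle (5,6);
\draw[thick] (0,0)--(0,6);
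\draw (-5,1)--(0,1) (-5,3.2)--(0,3.2) (0,2.6)--(5,2.6);
\draw[orange, very thick] (-.3,-.3) rectangle (.3,.3);
\draw[orange, very thick] (-.3,5.7) rectangle (.3,6.3);
\draw[dashed] (-1.1,-1.1) rectangle (1.1,2.1);
\node at (-3,.5) {$a$}; \node at (-3,2.1) {$a'$}; \node at (3,1.3) {$b$};
\node at (-2.5,4.6) {$A\setminus aa'$}; \node at (2.5,4.6) {$B\setminus b$};
\node at (.6,-.6) {$Z$}; \node at (.7,6.5) {$\bar Z$}; \node at (1.6,-.9) {$R_k$};
\end{tikzpicture}
\caption{The regions used at the lower trijunction (not to scale). The region $o$ is everything outside $aa'b$.}
\label{fig}
\end{figure}

\section{Modular flows near a trijunction}\label{sec:flows}

\subsection{Instantaneous modular flows}

Following \cite{LLMS}, we define $\F_L^t\varphi=\sigma_L^{it}\varphi$, where $\sigma_L$ is the marginal of the vector $\varphi$ on which the flow acts. This is a one-parameter group of non-linear maps. It preserves the marginals on $L$ and $L^c$ and commutes with unitaries of the form $U_L\otimes U_{L^c}$. By the Schmidt decomposition, $\F^t_L=\F^t_{L^c}$.

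\begin{lemma}\label{lma:lip}
We have $\|\F_L^t\varphi-\F_L^t\varphi'\|\leq\sqrt2(1+2|t|)\|\varphi-\varphi'\|$.
\end{lemma}
\begin{proof}
Regard $\varphi$ as a matrix whose rows are indexed by $L$, and let $T=\left(\begin{smallmatrix}0&\varphi\\ \varphi^*&0\end{smallmatrix}\right)$. Then $\F_L^t\varphi$ is the upper right block of $f(T)$, where $f(\mu)=\mu|\mu|^{2it}$ has Lipschitz constant at most $1+2|t|$. If $p_\mu$, $p'_{\mu'}$ are the spectral projections of $T$, $T'$, then $\|f(T)-f(T')\|_2^2=\sum|f(\mu)-f(\mu')|^2\Tr p_\mu p'_{\mu'}$. This is at most $(1+2|t|)^2\|T-T'\|_2^2$.
\end{proof}

The next lemma is an approximate version of the Markov decomposition in \cite{LLMS}. Its proof uses the resolvent method of \cite{Petz,CV}. It holds for any vector $\psi$.

\begin{lemma}\label{lma:markov}
If $I(L:N|M)_\psi\approx0$, then
$$
\rho_{LMN}^{it}\psi\approx\rho_{LM}^{it}\rho_M^{-it}\rho_{MN}^{it}\psi,\qquad K_{LMN}\psi\approx(K_{LM}-K_M+K_{MN})\psi.
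$$
In particular, $\F^t_{LMN}\psi\approx U\F^t_{MN}\psi$ for a unitary $U$ on $LM$.
\end{lemma}
\begin{proof}
Let $I=I(L:N|M)$. Both statements follow from the bound
\begin{equation}\label{eq:markov}
\|\F_{LM}^{t}\F_{LMN}^{-t}\psi-\F_M^{t}\F_{MN}^{-t}\psi\|\leq\frac{|\sinh\pi t|}{\pi}\big(2\sqrt{\Lambda I}+8e^{-\Lambda/2}\big),
\end{equation}
the second one after dividing by $t$ and letting $t\to0$. By Lemma \ref{lma:lip}, it is enough to prove \eqref{eq:markov} for invertible $\rho_{LMN}$.

We use the Hilbert--Schmidt spaces of $LMN$ and $MN$, with the vectors $\xi=\rho_{LMN}^{1/2}$, $\xi_0=\rho_{MN}^{1/2}$ and the positive operators $D(u)=\rho_{LM}u\rho_{LMN}^{-1}$, $D_0(u)=\rho_Mu\rho_{MN}^{-1}$. The isometry $V(u\xi_0)=u\xi$ satisfies $V^*DV=D_0$. For $\mu>0$, let
$$
w_\mu=(D+\mu)^{-1}\xi-V(D_0+\mu)^{-1}\xi_0.
$$
Then $\la w_\mu,(D+\mu)w_\mu\ra=\la\xi,(D+\mu)^{-1}\xi\ra-\la\xi_0,(D_0+\mu)^{-1}\xi_0\ra$, and therefore
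$$
\int_0^\infty\mu\|w_\mu\|^2d\mu\leq\la\xi_0,\log D_0\,\xi_0\ra-\la\xi,\log D\,\xi\ra=I.
$$
The left-hand side of \eqref{eq:markov} is the norm of
$$
D^{it}\xi-VD_0^{it}\xi_0=-\frac{\sin(i\pi t)}{\pi}\int_0^\infty\mu^{it}w_\mu\,d\mu.
$$
By the Cauchy--Schwarz inequality, the integral of $\|w_\mu\|$ over $[e^{-2\Lambda},e^{2\Lambda}]$ is at most $2\sqrt{\Lambda I}$. If $d$ is the dimension of $N$, then $\la\xi,D\xi\ra=d$, and $\la\xi,D^{-1}\xi\ra\leq d$ because $\rho_{LMN}\leq d\rho_{LM}$. The same holds for $D_0$. For $u>0$ we have $(u+\mu)^{-2}\leq(u\mu)^{-1}$ and $((u+\mu)^{-1}-\mu^{-1})^2\leq u\mu^{-3}$. Hence $\|w_\mu\|\leq2e^{\Lambda/2}\min(\mu^{-1/2},\mu^{-3/2})$, and the remaining values of $\mu$ contribute at most $8e^{-\Lambda/2}$.
\end{proof}

\subsection{Commutation up to a phase}

We return to the vector $\psi$ of Section \ref{sec:setup}. We define (see Fig.~\ref{fig})
$$
a=[-60,0]\times[0,4],\qquad a'=[-60,0]\times[4,28],\qquad b=[0,60]\times[0,24],
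$$
and we let $o=(aa'b)^c$, $X=aa'$, $Y=ab$. We compare the vectors
\begin{equation}\label{eq:phi}
\varphi_1(s,t)=\F_X^t\F_Y^s\psi,\qquad\varphi_2(s,t)=\F_Y^s\F_X^t\psi.
\end{equation}

\begin{prop}\label{prop:commute}
We have $|\la\varphi_2,\varphi_1\ra|\approx1$.
\end{prop}

Away from the common boundary of $a$ and $b$, the flow of $Y$ is a product of the flows of $a$ and $b$, each of which commutes with the flow of $X$. So $\varphi_1$ and $\varphi_2$ should differ by a unitary near that boundary. Writing $Y^c=a'o$ instead, they should differ by a unitary far from it. The two statements are compatible only if the vectors are proportional.

To make this precise, we use the rectangles $R_k=[-k,k]\times[-k,4+k]$, $1\leq k\leq16$. For $P\in\{a,a',b,o\}$, let $\hat P$ be the one of $X$, $X^c$ which contains $P$. Let $P^+$ be the part of $\hat P$ within $\ell^\infty$-distance $2$ of $P$. We also cut $P$ into three consecutive pieces:
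\begin{align*}
(P_1,P_2,P_3)&=(P\cap R_3,\;P\cap(R_4\setminus R_3),\;P\setminus R_4)&&\text{for }P=a,b,\\
(P_1,P_2,P_3)&=(P\setminus R_{16},\;P\cap(R_{16}\setminus R_{15}),\;P\cap R_{15})&&\text{for }P=a',o.
\end{align*}

\begin{lemma}\label{lma:list}
The following quantities are negligible in the state $\psi$.
\begin{itemize}
\item[(i)] $I(\hat P\setminus P^+:P\,|\,P^+\setminus P)$ for $P\in\{a,a',b,o\}$.
\item[(ii)] $I(P^+Q_1:Q_3|Q_2)$ and $I(P^+:Q_2Q_3)$, where $\{P,Q\}$ is $\{a,b\}$ or $\{a',o\}$.
\item[(iii)] $I(E_3:E_1E_5|E_2E_4)$ and $I(E_1E_2:E_4E_5)$. Here $E$ is one of $X$, $a\setminus R_3$, $b\setminus R_3$, $a'\cap R_{16}$, $o\cap R_{16}$, and $E_1,\dots,E_5$ are the consecutive discs into which it is cut by the boundaries of $R_{j-1},R_j,R_k,R_{k+1}$, with $5\leq j<k\leq14$.
\item[(iv)] $I(R_5:X\setminus R_6\,|\,X\cap(R_6\setminus R_5))$, $I(R_{14}^c:X\cap R_{13}\,|\,X\cap(R_{14}\setminus R_{13}))$, and $I(R_9:R_{10}^c)$.
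\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemma \ref{lma:cap}. The square $\bar Z$ is never cut. Whenever $Z$ is cut, it overlaps exactly one of $L$, $N$, and we add it to that one. After this, $L$ and $N$ are at distance at least $1$. If $M$ is empty, \eqref{eq:count} is automatic. For the first quantity in (iii), it reads $1+2=2+1$. In all other cases, each of $M$, $LM$, $MN$, $LMN$ is a disc or the complement of a disc.
\end{proof}

By (iii) and two applications of Lemma \ref{lma:markov},
\begin{equation}\label{eq:three}
\rho_E^{it}\psi\approx V_E\,\rho_{E\cap R_j}^{it}\,\rho_{E\setminus R_k}^{it}\psi,
\end{equation}
where $V_E$ is a unitary on $E\cap(R_{k+1}\setminus R_{j-1})$. All operators here act on $E$, so \eqref{eq:three} also holds for any other vector with the same marginal on $E$.

\begin{proof}[Proof of Proposition \ref{prop:commute}]
Let $\psi_t=\F_X^t\psi$. It has the same marginals on each of $a,a',b,o$ as $\psi$. Let
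$$
W=\rho_{a\setminus R_3}^{is}\,\rho_{b\setminus R_3}^{is},\qquad W'=\rho_{a'\cap R_{16}}^{is}\,\rho_{o\cap R_{16}}^{is}.
$$
Each of these is a product of a unitary on $X$ and a unitary on $X^c$.

{\it The flow of $Y$ on $\psi_t$.} Let $P,Q$ be as in (ii). By (i) and Lemma \ref{lma:markov}, $\psi_t=\F^t_{\hat P}\psi\approx U\rho_{P^+}^{it}\psi$, where $U$ acts on $\hat P\setminus P$ and so does not affect the marginal on $PQ$. Hence (ii) gives
$$
I(PQ_1:Q_3|Q_2)_{\psi_t}\approx0,\qquad I(P:Q_2Q_3)_{\psi_t}\approx0.
$$
By the chain rule,
$$
I(P_1Q_1:P_3Q_3|P_2Q_2)\leq I(PQ_1:Q_3|Q_2)+I(QP_1:P_3|P_2),
$$
so the left-hand side is negligible in $\psi_t$. So is $I(P_2P_3:Q_2Q_3)$. Since $PQ$ is $Y$ or $Y^c$, two applications of Lemma \ref{lma:markov} give
\begin{equation}\label{eq:stepone}
\varphi_2=\F_Y^s\psi_t\approx U_tW\psi_t\approx U_t'W'\psi_t,
\end{equation}
with unitaries $U_t$ on $R_4$ and $U'_t$ on $R_{15}^c$.

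{\it The flow of $X$ on $\F_Y^s\psi$.} By \eqref{eq:stepone} at $t=0$ and Lemma \ref{lma:lip}, $\varphi_1\approx\F_X^t(U_0W\psi)$. We claim that
\begin{equation}\label{eq:steptwo}
I\big(R_4:X\setminus R_7\,|\,X\cap(R_7\setminus R_4)\big)_{W\psi}\approx0.
\end{equation}
Apply \eqref{eq:three} with $(j,k)=(5,6)$ to both factors of $W$. One of the two unitaries $V_E$ acts inside the conditioning system, and the other acts outside all three systems, so they can be dropped. We then bound \eqref{eq:steptwo} by the first quantity in (iv), which the remaining unitaries do not change. This proves the claim.

The same estimate holds for $U_0W\psi$. The vectors $W\psi$ and $U_0W\psi$ have the same marginal $\sigma$ on $X\setminus R_4$, and $\sigma$ commutes with $U_0$. By Lemma \ref{lma:markov}, there are unitaries $T_1,T_2$ on $X\cap R_7$ such that
$$
\varphi_1\approx T_1U_0\sigma^{it}W\psi,\qquad W\psi_t=\F_X^t(W\psi)\approx T_2\sigma^{it}W\psi.
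$$
Together with \eqref{eq:stepone}, this gives $\varphi_1\approx T\varphi_2$, where $T=T_1U_0T_2^*U_t^*$ acts on $R_7$.

We repeat this argument with $W'$ and $U_t'$, using $(j,k)=(13,14)$ and the second quantity in (iv). The regions $R_4$, $R_7$ are replaced by $R_{15}^c$, $R_{12}^c$. We get $\varphi_1\approx T'\varphi_2$ for a unitary $T'$ on $R_{12}^c$.

{\it Clustering.} The last quantity in (iv), and \eqref{eq:three} for $E=X$ and $(j,k)=(9,10)$, give $I(R_8:R_{11}^c)_{\psi_t}\approx0$. We then use \eqref{eq:three} with $(j,k)=(8,11)$ for both factors of $W$ acting on $\psi_t$, and get $I(R_7:R_{12}^c)_{W\psi_t}\approx0$. By \eqref{eq:stepone}, the same is true for $\varphi_2$. Pinsker's inequality now gives
$$
1\approx\la T\varphi_2,T'\varphi_2\ra\approx\la T\varphi_2,\varphi_2\ra\la\varphi_2,T'\varphi_2\ra\approx|\la\varphi_2,\varphi_1\ra|^2.
$$
\end{proof}

\begin{lemma}\label{lma:J}
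Let $J=i\la\psi,[K_X,K_Y]\psi\ra$. If $\omega$ has chiral central charge $c_-$, then $|J|\to\pi|c_-|/3$.
\end{lemma}
\begin{proof}
This is the deformation argument of \cite{KSKA}. We have $J=-2\Im\la K_X\psi,K_Y\psi\ra$, and $\la K_L\psi,K_M\psi\ra$ is real if $L$, $M$ are nested or disjoint. Let $X_0$ be the part of $X$ above height $3$, and let $Y_0$ be the part of $Y$ above height $1$.

Cut $X$ at heights $3$ and $4$. By Lemmas \ref{lma:cap} and \ref{lma:markov}, $K_X\psi\approx(K_a-K_{a\cap X_0}+K_{X_0})\psi$. The first two regions lie in $Y$, so we can replace $X$ by $X_0$. Now cut $Y$ at heights $1$ and $2$. In the resulting decomposition of $K_Y\psi$, the two regions other than $Y_0$ are disjoint from $X_0$. Thus $J\approx i\la\psi,[K_{X_0},K_{Y_0}]\psi\ra$. The regions $X_0\setminus Y_0$, $X_0\cap Y_0$, $Y_0\setminus X_0$ are three sectors of a disc which overlaps neither $Z$ nor $\bar Z$, and Definition \ref{def:c} applies.
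\end{proof}

\section{A lower bound on the Markov gap}\label{sec:bound}

Recall that the entanglement of purification $E_P(A:B)$ is the minimum of $S(AA')$ over all pure states of $ABA'B'$ with the marginal $\rho_{AB}$. The minimum is attained with $A'$ and $B'$ of dimension at most $(\dim AB)^2$ each \cite{THLD}. The difference $2E_P-I$ was introduced alongside $h$ in \cite{Zou}.

\begin{theorem}\label{thm:main}
Let $\omega$ obey the area law and have chiral central charge $c_-$. Then for every modification of $\omega$,
\begin{align*}
\liminf_{r\to\infty}\;h(A:B)&\geq\frac{|c_-|}{3}\log2,\\
\liminf_{r\to\infty}\;\big(2E_P(A:B)-I(A:B)\big)&\geq\frac{2|c_-|}{3}\log2.
\end{align*}
\end{theorem}

Discs of any fixed radius around the trijunctions lie in $Z$ and $\bar Z$ for large $r$, and the unitaries may be chosen to be optimal for each $r$. So the first inequality implies \eqref{eq:intro}.

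\subsection{An entropy inequality}

The following statement involves no geometry.

\begin{prop}\label{prop:ineq}
Let $\psi$ be a unit vector on a system with disjoint subsystems $a,a',b,c$, and let $X=aa'$, $Y=ab$. Suppose that the vectors \eqref{eq:phi} satisfy $|\la\varphi_2,\varphi_1\ra|\approx1$, and that $J=i\la\psi,[K_X,K_Y]\psi\ra$ is bounded in $r$. Let
$$
I=I(a:c|b),\qquad\Delta=S(b|X)+S(b|c).
$$
Then for every $\lambda\in(0,1)$,
$$
\lambda I+(1-\lambda)\Delta\geq\frac{|J|}{2\pi}H(\lambda)-o(1),\qquad r\to\infty.
$$
\end{prop}

For each $r$, we may enlarge the complement of $aa'bc$ and perturb $\psi$ by an arbitrarily small amount. By Lemma \ref{lma:lip}, this does not affect the hypothesis. We therefore assume in the proof that $\rho_{aa'bc}$ is invertible, so that $\varphi_1,\varphi_2$ are smooth in $s,t$. We first determine their relative phase.

\begin{lemma}\label{lma:phase}
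Under these assumptions, $\varphi_1\approx e^{iJst}\varphi_2$ and $S(Y)_{\F_X^t\psi}\approx S(Y)_\psi+Jt$.
\end{lemma}
\begin{proof}
Let $\alpha(s)=S(X)_{\F_Y^s\psi}-S(X)$, $\beta(t)=S(Y)_{\F_X^t\psi}-S(Y)$, and $q=\la\varphi_2,\varphi_1\ra$. By hypothesis, $\varphi_1\approx q\varphi_2$ and $\varphi_2\approx\bar q\varphi_1$. By Lemma \ref{lma:lip}, $\|\partial_t\varphi_j\|=O((1+|s|)\Lambda)$.

We have $\la\varphi_1,\partial_t\varphi_1\ra=-i(S(X)+\alpha(s))$. If $\tau$ is the marginal of $\F_X^t\psi$ on $Y$, then $\varphi_2=\tau^{is}\F^t_X\psi$, and
$$
\la\varphi_2,\partial_t\varphi_2\ra=-iS(X)+\Tr\big(\tau^{1-is}\partial_t\tau^{is}\big)=-iS(X)+is\Tr\partial_t\tau=-iS(X).
$$
It follows that $\partial_tq\approx-i\alpha(s)q$. Since $q=1$ at $t=0$, we get $q\approx e^{-it\alpha(s)}$. Exchanging the two flows, we get $q\approx e^{is\beta(t)}$.

Thus $f=t\alpha(s)+s\beta(t)$ satisfies $|e^{if}-1|\leq\delta_re^{C(|s|+|t|)}$ with negligible $\delta_r$. Where this bound is at most $1$, continuity along the segment from the origin gives $|f|\leq2|e^{if}-1|$. Elsewhere we use $|f|\leq\Lambda(|s|+|t|)$. So $f\approx0$, and therefore $\alpha(s)\approx-\gamma s$ and $\beta(t)\approx\gamma t$, where $\gamma=\beta(1)$.

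It remains to show that $\gamma\approx J$. Let $d$ be the dimension of $X$, $\eta=e^{-\Lambda}$, and $\tilde K=-\log((1-\eta)\rho_X+\eta/d)$. Then $\|\tilde K\|\leq2\Lambda$, and $\log^2(1+u)\leq u$ for $u\geq0$ gives $\|(\tilde K-K_X)\psi\|^2=O(\eta)$. By positivity of relative entropy and Taylor's formula,
$$
\alpha(s)\leq\la\psi,e^{isK_Y}\tilde Ke^{-isK_Y}\psi\ra-S(X)\approx-Js+O(\Lambda^3s^2).
$$
Taking $s=\pm r^{-k}$ with arbitrary $k$, we get $\gamma\approx J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
Let $o=(Xb)^c$. Let $\tau$ be the marginal of $\F_X^t\psi$ on $Y$, and let $\sigma$ denote the marginals of $\F_Y^{-s}\psi$. For $0\leq\Re z\leq1/2$, we define
\begin{align*}
f_1(z,t)&=\big\la\rho_o^{-it}\F_X^t\psi,\;\tau^z\rho_b^{-z}\rho_c^{-it}\rho_{bc}^{z+it}\rho_{abc}^{-z}\,\psi\big\ra,\\
f_2(s,z)&=\big\la\F_Y^{-s}\psi,\;\sigma_{Xb}^z\sigma_X^{-z}\rho_b^{-is}\rho_c^{-z}\rho_{bc}^{z+is}\rho_{abc}^{-is}\,\psi\big\ra.
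\end{align*}
We check that these functions satisfy the hypotheses of Proposition \ref{prop:cross}.

They are bounded and holomorphic in $z$, and $|f_j|\leq1$ for $\Re z=0$. Let $\Re z=1/2$. The squared norm of the second vector in $f_1$ is
$$
\Tr_{abc}\big(\rho_b^{-\bar z}\tau\rho_b^{-z}\cdot\rho_c^{-it}\rho_{bc}\rho_c^{it}\big)=1,
$$
because $\Tr_a\tau=\rho_b$. For $f_2$, we use the theorem of Lin, Kim and Hsieh \cite{LKH}: any invertible density matrices $\sigma_{Xb}$, $\nu_{bc}$ satisfy $\sigma_X^{-1}\otimes\nu_{bc}\leq\sigma_{Xb}^{-1}\otimes\nu_c$. Equivalently,
$$
\|\sigma_{Xb}^{1/2}\sigma_X^{-1/2}\nu_c^{-1/2}\nu_{bc}^{1/2}\|\leq1.
$$
For $\nu_{bc}=\rho_b^{-is}\rho_{bc}\rho_b^{is}$, this operator differs from the one in $f_2$ by unitaries on the left and on the right. By the three lines theorem, $|f_1|,|f_2|\leq1$ on the whole strip.

Let $\chi=\rho_b^{-is}\rho_c^{-it}\rho_{bc}^{i(s+t)}\rho_{abc}^{-is}\psi$. Since $\F_{Xb}^t=\F_o^t$ and $\sigma_o=\rho_o$, we have
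$$
f_1(is,t)=\la\rho_o^{-it}\varphi_2(-s,t),\chi\ra,\qquad f_2(s,it)=\la\rho_o^{-it}\varphi_1(-s,t),\chi\ra.
$$
By Lemma \ref{lma:phase}, $f_2(s,it)\approx e^{iJst}f_1(is,t)$.

Finally, the vector $v_0=\rho_o^{-it}\varphi_2(-s,t)$ is taken to $v_7=\chi$ by applying, in this order, the seven flows
$$
\F_o^t,\quad\F_Y^s,\quad\F_X^{-t},\quad\F_{abc}^{-s},\quad\F_{bc}^{s+t},\quad\F_c^{-t},\quad\F_b^{-s}.
$$
A step $v_j=\F_L^uv_{j-1}$ has length $O(\Lambda|u|)$ and satisfies $\la v_{j-1},v_j\ra=1-iuS(L)_{v_{j-1}}+O(\Lambda^2u^2)$. All seven entropies are equal to those of $\psi$, except that $S(Y)$ is shifted by $Jt$ up to a negligible error. We also have
$$
\la v_0,v_7\ra-1=\sum_j\big(\la v_{j-1},v_j\ra-1\big)+\sum_j\la v_0-v_{j-1},v_j-v_{j-1}\ra.
$$
Using $S(o)=S(Xb)$, we obtain
$$
f_1(is,t)\approx1-isI-it\Delta+O(\Lambda^2(s^2+t^2)).
$$
Proposition \ref{prop:cross} with $\kappa_1=I$, $\kappa_2=\Delta$ completes the proof.
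\end{proof}

\begin{remark}
For an edge described by a fully chiral conformal field theory, one has $\Delta=-\frac{|c_-|}{6}\log\eta$ and $I=-\frac{|c_-|}{6}\log(1-\eta)$, where $\eta$ is a cross-ratio \cite{ruler}. These values saturate Proposition \ref{prop:ineq} at $\lambda=1-\eta$.
\end{remark}

\subsection{Two trijunctions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider any pure state of $ABA'B'$ with the marginal $\rho_{AB}$, such that the logarithm of the total dimension is polynomial in $r$. The overlap in Proposition \ref{prop:commute} and the number $J$ depend only on the marginal on $aa'b\subset AB$. So we can apply Proposition \ref{prop:ineq} to this purification, with $c=(B\setminus b)B'$.

By the chain rule and the purity relation $S(b|c)=-S(b|AA')$,
$$
I=I(a:B'|B)+I(a:B\setminus b\,|\,b),\qquad\Delta=I(b:A'|A)+I(b:A\setminus X\,|\,X).
$$
In both sums, the second term is negligible by Lemma \ref{lma:cap}, since all regions which occur are discs. Taking $\lambda=1/2$ and using Lemma \ref{lma:J}, we get
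\begin{equation}\label{eq:one}
I(a:B'|B)+I(b:A'|A)\geq\frac{|c_-|}{3}\log2-o(1).
\end{equation}

Let $\bar a$, $\bar b$ be the reflections of $a$, $b$ in the horizontal line at height $30$. The same argument at the other trijunction gives \eqref{eq:one} for $\bar a,\bar b$. By the chain rule and strong subadditivity,
$$
I(A:B'|B)\geq I(a:B'|B)+I(\bar a:B'|Ba)\geq I(a:B'|B)+I(\bar a:B'|B)-I(a:\bar a|B),
$$
and likewise for $I(B:A'|A)$. The terms $I(a:\bar a|B)$ and $I(b:\bar b|A)$ are negligible by Lemma \ref{lma:cap}. Using purity once more, we conclude that
$$
2S(AA')-I(A:B)-I(A':B')=I(A:B'|B)+I(B:A'|A)\geq\frac{2|c_-|}{3}\log2-o(1).
$$
For the canonical purification, $I(A':B')=I(A:B)$ and the left-hand side is $2h(A:B)$. For a purification which attains $E_P$, it is at most $2E_P(A:B)-I(A:B)$.
\end{proof}

\begin{remark}
The proof also applies to even states of lattice fermions and their even purifications. All marginals and unitaries which occur are then even, so those on disjoint regions commute. Lemma \ref{lma:lip}, Lemma \ref{lma:markov} and the bounds on $f_1$, $f_2$ each involve only consecutive members of a chain of subsystems. Each reduces to the case of spins by a Jordan--Wigner transformation adapted to that chain.
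\end{remark}

\appendix

\section{An estimate for separately holomorphic functions}\label{app}

Let $\Sigma$ be the strip $0\leq\Re z\leq1/2$.

\begin{prop}\label{prop:cross}
Let $f_1$ on $\Sigma\times\RR$ and $f_2$ on $\RR\times\Sigma$ be continuous functions, bounded by $1$ and holomorphic in the interior of $\Sigma$. Suppose that for real numbers $J=O(1)$ and $\kappa_1,\kappa_2=O(\Lambda)$,
$$
f_2(s,it)\approx e^{iJst}f_1(is,t),\qquad f_1(is,t)\approx1-is\kappa_1-it\kappa_2+O(\Lambda^2(s^2+t^2)).
$$
Then $\lambda\kappa_1+(1-\lambda)\kappa_2\geq\frac{|J|}{2\pi}H(\lambda)-o(1)$ for every $\lambda\in(0,1)$.
\end{prop}

Replacing $f_1(z,t)$, $f_2(s,z)$ by $\overline{f_1(\bar z,-t)}$, $\overline{f_2(-s,\bar z)}$ changes the sign of $J$ and preserves $\kappa_1,\kappa_2$. So we assume $J\leq0$. We fix $\lambda$ and $\ell=1/2-\theta\in(0,1/2)$. Constants may depend on them.

\subsection{A joint extension}

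We first merge $f_1$ and $f_2$ into one function of two complex variables. This is an approximate version of the Malgrange--Zerner flat tube theorem. We write $z_j=x_j+iy_j$ and let
$$
\Gamma=\{0\leq x_1\leq\ell,\ x_2=0\}\cup\{x_1=0,\ 0\leq x_2\leq\ell\}.
$$
For an integer $M>0$, we set $w(z)=(\cos z)^{-M}$ and
$$
\mathcal{B}(z_1,z_2)=|w(z_1)w(z_2)|\,e^{Jx_1y_2}.
$$
On $\Sigma$, the function $|w(z)|$ is comparable to $e^{-M|\Im z|}$.

\begin{lemma}\label{lma:ext}
For a sufficiently large constant $M$, there are a negligible $\epsilon>0$ and an entire function $G(z_1,z_2)$, bounded on $\Sigma\times\Sigma$ for each $r$, such that $|G|\leq\mathcal{B}+\epsilon$ on $\Gamma$ and
$$
G(iy_1,iy_2)=1-i\kappa_1y_1-i\kappa_2y_2+O\big(\Lambda^2(y_1^2+y_2^2)+\epsilon\big),\qquad|y_1|,|y_2|\leq1.
$$
\end{lemma}
\begin{proof}
Let
$$
g_1(z,it)=w(z)w(it)e^{Jzt}f_1(z,t),\qquad g_2(is,z)=w(is)w(z)f_2(s,z).
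$$
For large $M$, we have $|g_j|\leq\mathcal{B}\leq Ce^{-|y_1|-|y_2|}$ on their domains, and $|g_1-g_2|\leq\delta e^{-|y_1|-|y_2|}$ at $x_1=x_2=0$, with a negligible $\delta\in(0,1)$. Let
$$
\hat g_j(k)=\frac{1}{(2\pi)^2}\int_{\RR^2}g_j(iy)e^{-ik\cdot y}dy.
$$
Shifting the contour, we see that $\hat g_j(k)e^{k_jx_j}$ is the Fourier transform of $g_j$ at fixed $x_j\in[0,1/2]$. Hence
$$
|\hat g_j(k)|\leq C\min(1,e^{-k_j/2}),\qquad|\hat g_1(k)-\hat g_2(k)|\leq C\delta.
$$
Let $K=2\log(1/\delta)$, $\mathcal{Q}=\{k_1,k_2\leq K\}$, $\sigma=\delta^{\theta/2}$, and
$$
G(z_1,z_2)=\int_{\mathcal{Q}}\hat g_1(k)\,e^{-\sigma^2|k|^2/2}\,e^{k_1z_1+k_2z_2}\,dk.
$$
This function is entire and bounded on $\Sigma\times\Sigma$.

Let $x_2=0$ and $0\leq x_1\leq\ell$. The same integral over all of $\RR^2$ is the convolution of $g_1$, in the variables $y$, with a Gaussian of width $\sigma$. If $k_1>K$, then $|\hat g_1|e^{k_1x_1}\leq Ce^{-\theta K}=C\delta^{2\theta}$. If $k_1\leq K<k_2$, then $|\hat g_1|\leq|\hat g_2|+C\delta=O(\delta)$, and $|\hat g_1|e^{k_1x_1}=O(\delta e^{\ell K})=O(\delta^{2\theta})$. So $G$ differs from the convolution by $O(\delta^{2\theta}\sigma^{-2})=O(\delta^\theta)$. On the other part of $\Gamma$, we first replace $\hat g_1$ by $\hat g_2$ in the integral over $\mathcal{Q}$, with an error $O(\delta e^{\ell K}\sigma^{-2})=O(\delta^\theta)$, and then argue in the same way.

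Since $\log\mathcal{B}$ is uniformly Lipschitz in $y$, both convolutions are bounded by $(1+C\sigma)\mathcal{B}$. As $\sigma$ is negligible, this gives the first claim. The function $g_1(iy)$ is bounded and has the stated expansion for $|y_1|,|y_2|\leq2$. The convolution changes this expansion by a negligible amount, which gives the second claim.
\end{proof}

\subsection{An analytic disc}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
For $z=x+iy$ with $0\leq x\leq\ell$, we define
$$
\zeta(z)=\frac{i\ell}{\pi}\log\big(1-\lambda+\lambda e^{-i\pi z/\ell}\big),
$$
with the argument taken in $[-\pi,0]$. Then $0\leq\Re\zeta\leq x$ and $\zeta(z)=\lambda z+O(z^2)$ near $0$. On the line $x=\ell$, we have $\Re\zeta=\ell$ for $y>y_0$ and $\Re\zeta=0$ for $y<y_0$, where $y_0=\frac{\ell}{\pi}\log\frac{1-\lambda}{\lambda}$. The function $\Im\zeta$ grows at most linearly at infinity and has one logarithmic singularity, at $\ell+iy_0$.

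We substitute $z_1=\zeta(z)$, $z_2=z-\zeta(z)$. This maps the boundary of the strip, apart from one point, into $\Gamma$. The function $g(z)=G(z_1,z_2)$ is bounded and holomorphic. Let $\mu_x$ be the harmonic measure of the strip seen from a real point $x\in(0,\ell/2)$. For $0<p\leq1$, subharmonicity and $\log(1+u)\leq u^p/p$ give
$$
\log|g(x)|\leq\int\log(\mathcal{B}+\epsilon)\,d\mu_x\leq\int\log\mathcal{B}\,d\mu_x+\frac{\epsilon^p}{p}\int\mathcal{B}^{-p}d\mu_x.
$$
We have $|\log\mathcal{B}|\leq C(1+|y|+|\Im\zeta|)$, and $\mu_x$ has exponentially decaying tails. So for a small fixed $p$, the last integral is bounded uniformly in $x$, and the last term is negligible.

Since $y_2=y-y_1$,
$$
\log\mathcal{B}=\log\big|w(z_1)w(z_2)e^{iJz_1^2/2}\big|+Jx_1y.
$$
The first term is harmonic in $z$, with at most linear growth and a logarithmic singularity. Its integral against $\mu_x$ is therefore its value at $x$, which is $O(x^2)$. On the boundary, the second term is supported on the half-line $\Re z=\ell$, $y>y_0$. There $\mu_x$ has the density
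$$
\frac{\sin(\pi x/\ell)}{2\ell\,(\cosh(\pi y/\ell)+\cos(\pi x/\ell))}=\frac{x}{\ell}\,|u'(y)|\,(1+O(x)),\qquad u(y)=\frac{1}{1+e^{\pi y/\ell}}.
$$
As $u(y_0)=\lambda$,
$$
\int_{y_0}^\infty y\,|u'(y)|\,dy=\frac{\ell}{\pi}\int_0^\lambda\log\frac{1-u}{u}\,du=\frac{\ell}{\pi}H(\lambda).
$$
Hence
\begin{equation}\label{eq:upper}
\log|g(x)|\leq-\frac{\ell}{\pi}|J|H(\lambda)\,x+O(x^2+\epsilon^p).
\end{equation}

Let $\kappa=\lambda\kappa_1+(1-\lambda)\kappa_2$. On the boundary of the strip, we have $|g(z)-1+\kappa z|\leq C(\Lambda^2|z|^2+\epsilon)$. For $z=iy$ with $|y|\leq1$, this follows from the expansion in Lemma \ref{lma:ext}. Elsewhere it follows from $|g|\leq\mathcal{B}+\epsilon\leq C$. The maximum principle for the bounded function $(g(z)-1+\kappa z)/(z+x)^2$ then gives
$$
g(x)=1-\kappa x+O(\Lambda^2x^2+\epsilon).
$$
We take $x=\Lambda^{-3}$ and compare with \eqref{eq:upper}. This yields $\kappa\geq\frac{\ell}{\pi}|J|H(\lambda)-O(1/\Lambda)$. Since $\ell<1/2$ was arbitrary, the proposition follows.
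\end{proof}

\end{document}
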